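\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hot}{\text{h.o.t.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title[Maximal functions and singularities of type $\A$]
{Estimates for maximal functions associated to hypersurfaces in $\RR^3$ with singularities of type $\A$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25}
\keywords{Maximal operator, hypersurface, oscillatory integral, sublevel set}

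\begin{abstract}
Buschenhenke, Ikromov and M\"uller have determined the critical Lebesgue exponent $p_c$ for maximal averages along the dilates of an analytic, transversal surface in $\RR^3$ near a singularity of type $\A$. It equals $\max\{3/2,h\}$ for the sub-type $\A^-$, and $\max\{3/2,p_e\}$ for the sub-type $\A^+$ outside an exceptional class. We give a short proof which treats both sub-types at once. It needs neither a resolution of singularities nor pointwise estimates of oscillatory kernels, and it applies to smooth surfaces as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Given a smooth hypersurface $S\subset\RR^3$ and a density $0\le\rho\in C_0^\infty(S)$, put
$$
A_tf(v):=\int_S f(v-tu)\rho(u)\,d\sigma(u),\qquad \M f(v):=\sup_{t>0}|A_tf(v)| .
$$
The problem of finding the exponents $p$ for which $\M$ is bounded on $L^p(\RR^3)$ goes back to Stein's spherical maximal theorem \cite{St76}. It is a local problem. For $x^0\in S$, let $p_c(x^0)$ be the infimum of those $p\ge1$ for which $\M$ is $L^p$-bounded whenever $\rho$ is supported close enough to $x^0$. We work under the usual

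\begin{assumption}[Transversality]
No affine tangent plane of $S$ contains the origin.
\end{assumption}

After a linear change of coordinates we then have $x^0=(0,0,1)$, and $S$ is parametrized near $x^0$ by $\Gamma(x):=(x_1,x_2,1+\phi(x))$, where $\phi(0)=0$ and $\nabla\phi(0)=0$. Thus
$$
A_tf(v)=\int_{\RR^2}f(v-t\Gamma(x))\,\eta(x)\,dx,\qquad 0\le\eta\in C_0^\infty(\RR^2).
$$
For $S$ of finite type, with $h$ denoting Varchenko's height of $\phi$, the following is known.

\begin{itemize}
\item If $h\ge2$, then $p_c(x^0)=h$, by Ikromov, Kempe and M\"uller \cite{IKM}.
\item If $h<2$, and the principal curvatures at $x^0$ are both zero or both non-zero, then $p_c(x^0)=\max\{3/2,h\}$; see Buschenhenke, Dendrinos, Ikromov and M\"uller \cite{BDIM}.
\item In the remaining case $\phi$ is of {\it type $\A_{n-1}$} for some $n\ge3$. This means that in suitable linear coordinates
\begin{equation}\label{normal}
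\phi(x)=B(x)(x_2-\psi(x_1))^2+x_1^n\beta(x_1),
\end{equation}
where $B,\psi,\beta$ are smooth, $B(0)\ne0\ne\beta(0)$, and $\psi$ vanishes at $0$ to order $m$, with $2\le m\le\infty$. Here $h=2n/(n+2)$. The case $n=3$ was settled in \cite{BDIM}. For $n\ge4$ and analytic $\phi$, Buschenhenke, Ikromov and M\"uller \cite{BIM} found $p_c(x^0)$ outside an exceptional class. A model surface from that class has since been treated in \cite{FIO}; see also \cite{BLMW}.
\end{itemize}

Our purpose is to give a short proof of the two main theorems of \cite{BIM}. Throughout, $\phi$ is a {\it smooth} function of the form \eqref{normal}.

\subsection{Case of $\A^-_{n-1}$}
This is the case $n\ge2m$.

\begin{thm}\label{thm-}
Let $\phi$ be of type $\A_{n-1}^-$. There is a neighborhood $U$ of $x^0$ such that, for $\rho$ supported in $U$, the operator $\M$ is bounded on $L^p$ for all $p>\max\{3/2,h\}$. If $\rho(x^0)\ne0$, it is unbounded for all other $p\ge1$.
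\end{thm}

\subsection{Case of $\A^+_{n-1}$}
This is the case $n<2m$. We first fix some notation. Given $b>0$, assign to the monomial $y_1^iy_2^j$ the {\it $b$-degree} $i+bj$. For a smooth germ $F$, let $\ord_bF$ be the least $b$-degree in its Taylor series at $0$. If $d=\ord_bF$ is finite, the sum $P$ of the terms of $b$-degree $d$ is the {\it principal part} of $F$, and we write $F=P+\hot$ By Taylor's formula,
\begin{equation}\label{scaling}
X^{-d}F(Xy_1,X^by_2)\longrightarrow P(y)\qquad\text{as } X\to0^+,
\end{equation}
locally uniformly, together with all derivatives.

Next we recall the definitions of \cite{BIM}. Local coordinates $y$ are {\it admissible} if $x=(\varphi(y),y_2)$, where $\varphi(0)=0$, $\pa_1\varphi(0)\ne0$, and $\varphi$ is smooth (analytic, if $\phi$ is). In such coordinates, write
\begin{equation}\label{gR}
\phi(x)=g(y_2)+R(y),\qquad R(0,y_2)\equiv0 .
\end{equation}
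Since $m>n/2>1$, for the weight $b=n/2$ we have $\phi=c_1y_1^n+c_2y_2^2+\hot$, with $c_1c_2\ne0$. So every monomial $y_1^iy_2^j$ in the Taylor series of $R$ with $i<n$ satisfies $j\ge1$ and $(n-i)/j<n/2$. Let $b_y$ be the largest of these ratios, or $b_y:=0$ if there is none. Then $0\le b_y<n/2$, and $(n-b_y,1)$ is the point at height $1$ on the boundary of the Newton polyhedron of $R$. The {\it effective multiplicity} and its associated exponent are
$$
n_e:=\sup_y\,(n-b_y)\in(n/2,n],\qquad p_e:=\frac{2n_e}{n_e+1}.
$$
Admissible coordinates which attain this supremum are called {\it line-adapted}. They certainly exist if $n_e<n$, because the ratios $(n-i)/j$ accumulate only at $0$.

If $b_y>0$, let $P$ be the principal part of $R$ for the weight $b_y$. It has degree $n$ and contains $c_1y_1^n$. The function $\phi$ is of {\it exceptional type $\A_{n-1}^e$} if, in some line-adapted coordinates, $b_y>0$ and
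\begin{equation}\label{exc}
\pa_1^2P(y)=C(y_1-cy_2^l)^{n-2}\qquad\text{with } C,c\in\RR \text{ and an integer } l\ge1.
\end{equation}
The cases $c=0$ and $c\neq0$ are the failure of conditions (A1) and (A2) of \cite{BIM}, respectively.

\begin{thm}\label{thm+}
Let $\phi$ be of type $\A_{n-1}^+\setminus\A_{n-1}^e$. There is a neighborhood $U$ of $x^0$ such that, for $\rho$ supported in $U$, the operator $\M$ is bounded on $L^p$ for all $p>\max\{3/2,p_e\}$. If $\rho(x^0)\ne0$, it is unbounded for $p\le3/2$ and for $p<p_e$. Hence $p_c(x^0)=\max\{3/2,p_e\}$.
\end{thm}

The same argument yields the estimate which \cite{BIM} uses on the exceptional class to confirm a conjecture of Iosevich, Sawyer and Seeger \cite{ISS}.

\begin{thm}\label{thmall}
For every $\phi$ of type $\A_{n-1}$, and $\rho$ supported close enough to $x^0$, the operator $\M$ is bounded on $L^p$ for all $p>2n/(n+1)$.
\end{thm}

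\begin{remark}
In \cite{BIM} the condition $p>\max\{3/2,p_e\}$ is called necessary, in the sense that it identifies $p_c(x^0)$. The inequality proved there is $p\ge\max\{3/2,p_e\}$. Neither that argument nor ours decides what happens at $p=p_e$ when $p_e>3/2$. We also make no claim about the exact value of $p_c(x^0)$ for type $\A^e_{n-1}$.
\end{remark}

\subsection{A guide to the proof and its sources}
Let $\breve\phi(x_1,s)$ be the Legendre transform of $\phi$ in $x_2$, where $s$ stands for the frequency ratio $\xi_2/\xi_3$, and let $\Phi:=\pa_1^2\breve\phi$. The proof in \cite{BIM}, the only one we know of, resolves the zero set of $\Phi$ by an iterative algorithm based on Puiseux series. At each step it estimates the kernels of the resulting pieces pointwise, with many case distinctions.

We cut instead along level sets of $\Phi$, and we use {\it sharp} cut-offs. These do no harm in either variable. In $x_1$, van der Corput's lemma applies on any interval. For fixed $x_1$, a cut-off to an interval in $s$ is a combination of Hilbert transforms, and it commutes with dilations. As a result, any set in the $(x_1,s)$-plane whose sections have few components obeys two simple estimates, one on $L^2$ and one near $L^1$ (Proposition \ref{key}). This is the main new point. Only the principal part of $\Phi$ is needed after that.

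Several ingredients are taken over from earlier work. The interpolation between $L^2$ and $L^{1+\ve}$ at a fixed frequency and the role of $\Phi$ come from \cite{BDIM,BIM}. So do the boxes in Subsection \ref{boxes} and the count of multiplicities in Subsection \ref{mult}, which is a version of the Multiplicity Lemma of \cite{BIM}. Lemma \ref{max}(b) is a variant of \cite[Proposition 4.2]{BDIM}; compare also \cite{NSW}. The idea of sorting a surface by the size of its curvature goes back to Sogge and Stein \cite{SS}; see \cite{Gr,Oh} for later uses when $p>2$. Approximating a smooth function by polynomials at the cost of a factor $\la^\ve$ is a familiar device.

Section \ref{nec} contains the necessary conditions. Section \ref{legendre} computes the principal part of $\Phi$, Section \ref{prep} proves the two basic estimates, and Section \ref{end} sums them.

\medskip
\noindent{\bf Conventions.} Implicit constants may depend on $\phi$, $\eta$, fixed cut-off functions, the Lebesgue exponents and $\ve$. Single points count as intervals. Subscripts on $\phi$ and $R$ denote partial derivatives.

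\section{Necessary conditions}\label{nec}

Assume that $\eta(0)>0$ and that $\M$ is bounded on $L^p$. By monotone convergence, we may test $\M$ on non-negative lower semicontinuous functions.

\subsection{The conditions $p>3/2$ and $p>h$}
These are classical (cf.\ \cite{St76,IS}). Suppose that $T_1\supset T_2\supset\cdots$ are bounded open sets with $|T_{k+1}|\le|T_k|/2$, and that $p_0>1$. Suppose also that for every $v$ in a set of positive measure there is a $t>0$, independent of $k$, such that
$$
A_t\one_{T_k}(v)\gtrsim|T_k|^{1/p_0}\qquad\text{for all large } k.
$$
The function $f=\sum_kk^{-1}|T_k|^{-1/p_0}\one_{T_k}$ is $\lesssim k^{-1}|T_k|^{-1/p_0}$ on $T_k\setminus T_{k+1}$, so it lies in $L^1\cap L^{p_0}$. But $\M f=\infty$ on a set of positive measure. Hence $p>p_0$.

For $p_0=3/2$, let $T_k$ be the ball $|v|<2^{-k}$, and take $v=t\Gamma(x)$ with $1\le t\le2$ and $x$ small. These points fill a set of positive measure, and $A_t\one_{T_k}(v)\gtrsim2^{-2k}$.

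For $p_0=h$, let $T_k=(-3,3)^2\times(-2^{-k},2^{-k})$, and take $v\in[-1,1]^2\times[1,2]$ and $t=v_3$. By \eqref{normal}, $v-t\Gamma(x)\in T_k$ whenever $|x_1|\le c2^{-k/n}$ and $|x_2-\psi(x_1)|\le c2^{-k/2}$, with $c>0$ small. These $x$ form a set of measure $\sim2^{-k/h}$, as required.

\subsection{The condition $p\ge p_e$}\label{boxes}
Let $\phi$ be of type $\A_{n-1}^+$, let $y$ be admissible, and fix $b\in(b_y,n/2)$, so that $\ord_bR=n$. For small $\delta>0$ and a large constant $C$, put
$$
T:=\{|v_1|<C,\ |v_2|<C\delta^{n-b},\ |v_3|<C\delta^n\}.
$$
The points $v=t(\zeta_1,\zeta_2,1+g(\zeta_2))$ with $1\le t\le2$, $|\zeta_1|\le1$ and $|\zeta_2|\le\delta^b$ fill a set of measure $\sim\delta^b$. Fix such a point, and let $x$ have coordinates $y$ with $|y_1|\le\delta$ and $|y_2-\zeta_2|\le\delta^{n-b}$. Then $|y_2|\le2\delta^b$. Thus $|R(y)|\lesssim\delta^n$ by \eqref{scaling}, and $|g(y_2)-g(\zeta_2)|\lesssim\delta^n$ since $g'(0)=0$. So $v-t\Gamma(x)\in T$, and therefore $\M\one_T(v)\gtrsim\delta^{1+n-b}$. It follows that
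$$
\delta^{(1+n-b)p+b}\lesssim|T|\sim\delta^{2n-b},
$$
which forces $p\ge2(n-b)/(n-b+1)$. Since $n-b$ can be taken arbitrarily close to $n_e$, we obtain $p\ge p_e$.

This proves the negative assertions in Theorems \ref{thm-} and \ref{thm+}.

\section{On the Legendre transform in $x_2$}\label{legendre}

Since $\phi_{22}(0)\ne0$, the equation $\phi_2(x)+s=0$ has a unique small solution $x_2=x_2^c(x_1,s)$ for $(x_1,s)$ near $0$. Put
$$
\breve\phi(x_1,s):=\phi(x_1,x_2^c)+sx_2^c,\qquad\Phi:=\pa_1^2\breve\phi .
$$
Differentiation gives $\pa_s\breve\phi=x_2^c$ and
\begin{equation}\label{hess}
\Phi(x_1,s)=\big(\phi_{11}-\phi_{12}^2/\phi_{22}\big)(x_1,x_2^c).
\end{equation}

Let $N\ge\max\{3,n/2\}$ be a real number. We say that $\phi$ has {\it Property $(C_N)$} if there are a weight $b>0$ with $b\ge n-N$, and a polynomial $\alpha$ with $\alpha(0)=0$, such that the following hold:
\begin{itemize}
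\item[(i)] $\Phi(z+\alpha(s),s)=Q(z,s)+\hot$, where $Q$ has $b$-degree $n-2$;
\item[(ii)] at every point of $\RR^2\setminus\{0\}$, we have $\pa_z^jQ\ne0$ for some integer $j$ with $0\le j\le N-2$.
\end{itemize}

\begin{prop}\label{structure}
Property $(C_N)$ holds
\begin{itemize}
\item[(a)] with $N=n$, for every $\phi$ of type $\A_{n-1}$;
\item[(b)] with $N=\max\{3,n/2\}$, for type $\A_{n-1}^-$;
\item[(c)] with $N=\max\{3,n_e\}$, for type $\A_{n-1}^+\setminus\A_{n-1}^e$.
\end{itemize}
\end{prop}

For $N=3,\ n/2,\ n_e$ the increasing function $2N/(N+1)$ takes the values $3/2,\ h,\ p_e$. So Proposition \ref{structure} reduces the positive assertions of Theorems \ref{thm-}, \ref{thm+} and \ref{thmall} to the following statement, which is proved in Sections \ref{prep} and \ref{end}.

\begin{prop}\label{main}
If $\phi$ has Property $(C_N)$ and $\eta$ is supported close enough to $0$, then $\M$ is bounded on $L^p$ for every $p>2N/(N+1)$.
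\end{prop}

\subsection{Proof of Proposition \ref{structure} (a) and (b)}
By \eqref{normal}, $x_2^c(x_1,0)=\psi(x_1)$. Taylor expansion in $s$ therefore gives
$$
\breve\phi(x_1,s)=x_1^n\beta(x_1)+s\psi(x_1)+s^2\omega(x_1,s),
$$
with $\omega$ smooth. We take $\alpha=0$. For (a), choose $b=n$. Then $Q$ is a non-zero multiple of $z^{n-2}$, and (ii) is clear.

For (b), choose $b=n-m\ge n/2$. Multiples of $s^2$ have $b$-degree at least $n$, so
$$
Q(z,s)=z^{m-2}(C_1z^{n-m}+C_2s),\qquad C_1C_2\ne0 .
$$
This does not vanish for $s=0$, $z\ne0$. For $s\ne0$, it vanishes at $z=0$ to order $m-2\le N-2$, and its other zeros in $z$ are simple.

\subsection{Proof of Proposition \ref{structure} (c): the principal part}
If $n_e=n$, then (a) applies. Otherwise choose line-adapted coordinates $y$, and take $b:=b_y=n-n_e\in(0,n/2)$. Thus $R=P+\hot$ in \eqref{gR}. We shall use twice that a change of coordinates of the form
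\begin{equation}\label{subst}
(y_1,y_2)\mapsto(c'y_1+\hot,\ c''y_2+\hot),\qquad c'c''\ne0,
\end{equation}
affects principal parts only by a rescaling of the two variables. Such a rescaling has no effect on whether \eqref{exc} holds.

Put $a(x_2):=\varphi(0,x_2)$. Then $x_1-a(x_2)$ is $y_1$ times a non-vanishing smooth function. Taking it as the new first coordinate is a change of the form \eqref{subst} which leaves $g$ unchanged. So we may assume that $y=(x_1-a(x_2),x_2)$.

Now regard all functions, including $s=-\phi_2(x)$, as functions of $y$. With $G:=R_2-a'(y_2)R_1$ we have
$$
\phi_{11}=R_{11},\qquad\phi_{12}=\pa_{y_1}G,\qquad s=-g'(y_2)-G,
$$
and
$$
\ord_bG\ge\min\{n-b,n-1\}>n/2>\max\{1,b\}.
$$
Hence $\ord_b\phi_{12}^2>n-2$, and \eqref{hess} shows that $\Phi(x_1,s)=\pa_1^2P(y)+\hot$ We also see that $s=-g''(0)y_2+\hot$, where $g''(0)\ne0$.

Let $\gamma$ be the local inverse of $-g'$. Then $\gamma(s)-y_2$ is a smooth multiple of $G$, and so is $a(\gamma(s))-a(y_2)$. Let $\alpha$ be a Taylor polynomial of $a\circ\gamma$ of order at least $1/b$. Then $\ord_b(\alpha(s)-a(y_2))>1$, that is,
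$$
z:=x_1-\alpha(s)=y_1+\hot
$$
Thus $y\mapsto(z,s)$ is of the form \eqref{subst}, and (i) holds with
$$
Q(z,s)=(\pa_1^2P)\big(z,-s/g''(0)\big).
$$

\subsection{Proof of Proposition \ref{structure} (c): the multiplicities}\label{mult}
We have $Q(z,0)=Cz^{n-2}$ with $C\ne0$, so (ii) holds where $s=0$. Write $b=k/l$ in lowest terms. In each monomial $z^is^j$ of $Q$, the integer $l$ divides $j$, and $i=n-2-kj/l$. So, for fixed $s\ne0$,
$$
Q(z,s)=z^{i_0}H(z^k),\qquad H(0)\ne0,\quad i_0+k\deg H=n-2,
$$
with a polynomial $H$. Since \eqref{exc} fails, $Q$ is not a monomial. Hence $\deg H\ge1$ and $i_0\le n-2-k$.

Consider a real zero $z_0\ne0$ of $Q(\cdot,s)$ of multiplicity $d\ge2$. Then $d\le\deg H$, so $kd\le n-2$. If $k\ge2$, this gives $d+k\le kd\le n-2$. If $k=1$, then $d=n-2$ would imply by homogeneity that $Q=C(z-cs^l)^{n-2}$ with $c$ real, which is excluded. So again $d\le n-2-k$.

Since $b\le k$, all real zeros have multiplicity at most $\max\{1,n-2-b\}=N-2$. This proves (ii).\qed

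\section{Preparatory steps in the proof of Proposition \ref{main}}\label{prep}

\subsection{Auxiliary results}
We use two standard facts about a smooth real function $F$ on an interval $I$. The first is van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St93}: if $|F''|\ge\kappa>0$ on $I$, then
\begin{equation}\label{vdc}
\Big|\int_Ie^{iF}u\Big|\le C\kappa^{-1/2}\Big(\sup_I|u|+\int_I|u'|\Big).
\end{equation}
The second is the sublevel set estimate \cite[\S2]{CCW}: if $j\ge1$ and $|F^{(j)}|\ge1$ on $I$, then
\begin{equation}\label{sub}
|\{z\in I:|F(z)|\le\delta\}|\le C_j\delta^{1/j}\qquad(\delta>0).
\end{equation}

Let $\m$ be a bounded Borel function on $\RR^3$ which has compact support and is continuous along rays from the origin. Let $T^\m_t$ be the operator with Fourier multiplier $\m(t\xi)$, and let $[\m]_p$ be the best constant in
$$
\big\|\sup_{t>0}|T_t^\m f|\big\|_p\le[\m]_p\|f\|_p,\qquad f\in L^2\cap L^p .
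$$
Linearizing the supremum and applying the Riesz--Thorin theorem gives
\begin{equation}\label{interp}
[\m]_p\le[\m]_q^\theta\,[\m]_2^{1-\theta}\qquad\text{if }\ \tfrac1p=\tfrac\theta q+\tfrac{1-\theta}2,\quad0<\theta<1.
\end{equation}

\begin{lemma}\label{max}
Let $\la\ge1$ and $1<q<\infty$.
\begin{itemize}
\item[(a)] Suppose that $\m$ is supported where $|\xi|\sim\la$, is $C^1$ along rays, and satisfies $|\m(\xi)|+\la^{-1}\big|\frac d{dt}\m(t\xi)|_{t=1}\big|\le K$ for all $\xi$. Then $[\m]_2\lesssim\la^{1/2}K$.
\item[(b)] If $\chi\in C_0^\infty(\RR^3)$ and $\nu$ is a finite positive measure on the ball $|u|\le2$, then $[\chi(\cdot/\la)\hat\nu]_q\lesssim\la\|\nu\|$.
\item[(c)] $[\one_J(\xi_2/\xi_3)\m]_q\lesssim[\m]_q$, uniformly over all intervals $J$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $F(t)=T_t^\m f(v)$ tends to $0$ as $t\to\infty$. Hence
$$
\sup_t|F|^2\le2\int_0^\infty|F|\,|tF'|\,\frac{dt}t.
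$$
Integrate in $v$, and apply the Cauchy--Schwarz inequality and Plancherel's theorem. The result is $\lesssim K\cdot\la K\|f\|_2^2$.

(b) Put $\m=\chi(\cdot/\la)\hat\nu$, $\hat\Psi=\chi$ and $\Psi_\delta=\delta^{-3}\Psi(\cdot/\delta)$. Then
$$
T_t^\m f(v)=\int f*\Psi_{t/\la}(v-tu)\,d\nu(u).
$$
Let $M$ be the Hardy--Littlewood maximal operator. For $t\le t'\le t+t/\la$, the points $v-tu$ and $v-t'u$ are at most $2t/\la$ apart. Thus $|f*\Psi_{t/\la}(v-tu)|\lesssim Mf(v-t'u)$. Averaging over these $t'$ yields
$$
|f*\Psi_{t/\la}(v-tu)|\lesssim\la\,\sup_{t_1>0}\frac1{t_1}\int_0^{t_1}Mf(v-t'u)\,dt' .
$$
The supremum is a one-dimensional maximal function of $Mf$ along lines parallel to $u$. Its $L^q$-norm is $\lesssim\|f\|_q$, uniformly in $u$. Minkowski's inequality completes the proof.

(c) The factor $\one_J(\xi_2/\xi_3)$ is homogeneous of degree $0$. It can thus be applied to $f$ first, independently of $t$. It is an $L^q$-multiplier of norm $O(1)$, because $\sgn(\xi_2/\xi_3-c)=\sgn(\xi_2-c\xi_3)\sgn\xi_3$ is, up to sign, the symbol of a product of two directional Hilbert transforms.
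\end{proof}

\subsection{Dyadic frequency decomposition}
Fix a square $W_0$ centered at $0$ on which $|\phi_{22}|\sim1$ and $|\Gamma|\le2$. Let $W:=[-r,r]^2\subset W_0$, with $r<1$ so small that $(x_1,x_2^c(x_1,s))$ is defined and lies in the interior of $W_0$ for all $(x_1,s)\in W$. One more smallness condition on $r$, depending only on $\phi$, will be imposed in Section \ref{end}. We assume that $\eta$ is supported in the set $\{x\in W:|\nabla\phi(x)|\le r/4\}$. Let $\mu$ be the image of $\eta\,dx$ under $\Gamma$, so that $A_t$ has the multiplier $\hat\mu(t\xi)$.

Write $\xi=(\xi',\xi_3)$ and $\chi(\xi):=\chi_0(\xi'/\xi_3)\chi_1(\xi_3)$. Here $\chi_0$ is smooth, equals $1$ on the disc of radius $r/2$, and is supported in the disc of radius $r$. The function $\chi_1$ is smooth, is supported where $1/2\le|\xi_3|\le2$, and satisfies $\sum_{k\in\mathbb Z}\chi_1(2^{-k}\xi_3)=1$ for $\xi_3\ne0$. For dyadic $\la\ge1$ put
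$$
\m^\la:=\chi(\cdot/\la)\,\hat\mu .
$$
If $|\xi|\ge2$ and $\xi$ lies in the support of $1-\sum_\la\chi(\cdot/\la)$, then $|\xi'|\ge r|\xi_3|/2$. In that case $|\nabla_x(\xi\cdot\Gamma)|\ge|\xi'|/2\gtrsim|\xi|$ on the support of $\eta$. Integration by parts shows that $\hat\mu-\sum_\la\m^\la$ is a Schwartz function, so its contribution to $\M$ is dominated by $M$. Each $[\m^\la]_p$ is finite by Lemma \ref{max}(b), and $\M$ is bounded on $L^\infty$. It therefore suffices to find, for each $p$ with $2N/(N+1)<p<2$, a $\delta>0$ such that
\begin{equation}\label{goal}
[\m^\la]_p\lesssim\la^{-\delta}\qquad\text{for all large }\la.
\end{equation}

\subsection{Sharp localization in $x_1$ and $s$}
For a Borel set $E\subset W$ in the $(x_1,s)$-plane, define
$$
\m_E(\xi):=\chi(\xi/\la)\int e^{-i\xi\cdot\Gamma(x)}\,\one_E(x_1,\xi_2/\xi_3)\,\eta(x)\,dx .
$$
This is additive in $E$, and $\m_W=\m^\la$. Put $E^s:=\{x_1:(x_1,s)\in E\}$ and $E_{x_1}:=\{s:(x_1,s)\in E\}$.

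\begin{prop}\label{key}
Suppose that every section $E^s$ and $E_{x_1}$ is a union of at most $D$ intervals. Suppose also that $|E^s|\le w$ for all $s$, and that $|x_1|\le L$, $|s|\le\sigma$ and $|\Phi|\ge\kappa\ge0$ on $E$. Then, for $1<q<2$ and $0<\ve<1/2$,
\begin{align}
[\m_E]_2&\lesssim\min\{w,\ D(\la\kappa)^{-1/2}\},\label{L2}\\
[\m_E]_q&\lesssim\la w\sigma+D\la^{1/2+\ve}L,\label{Lq}
\end{align}
with constants independent of $E$ and $\la$.
\end{prop}

\begin{proof}
Let $\xi$ lie in the support of $\chi(\cdot/\la)$, and put $s=\xi_2/\xi_3$.

{\it The $L^2$-estimate.} Since $|\phi_{22}|\sim1$, a change of variable $x_2\mapsto u$, smooth in the parameters $(x_1,s)\in W$, turns $\phi(x)+sx_2$ into $\breve\phi(x_1,s)\pm u^2$. Hence
$$
\m_E(\xi)=\chi(\xi/\la)\int_{E^s}e^{-i(\xi_1x_1+\xi_3+\xi_3\breve\phi(x_1,s))}\Big(\int e^{\mp i\xi_3u^2}\tilde\eta(x_1,s,u)\,du\Big)dx_1,
$$
where $\tilde\eta$ is smooth with compact support. By \eqref{vdc}, the inner integral and its $x_1$-derivative are $O(\la^{-1/2})$. The outer phase has second derivative $-\xi_3\Phi$. Estimating the outer integral either trivially, or by \eqref{vdc} on each component of $E^s$, we get
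$$
|\m_E(\xi)|\lesssim\la^{-1/2}\min\{w,\ D(\la\kappa)^{-1/2}\}.
$$
The cut-off $\one_E$ is constant along rays in $\xi$. So $\la^{-1}\frac d{dt}\m_E(t\xi)|_{t=1}$ is a sum of four expressions of the same form as $\m_E$, with other smooth functions in place of $\chi$ and $\eta$, and it obeys the same bound. Lemma \ref{max}(a) now gives \eqref{L2}.

{\it The $L^q$-estimate.} Fix $x_1$ and a component $J$ of $E_{x_1}$. Let $\nu$ be the image of $\eta(x_1,x_2)\,dx_2$ under $x_2\mapsto\Gamma(x_1,x_2)$. We claim that
\begin{equation}\label{slice}
[\one_J(\xi_2/\xi_3)\chi(\xi/\la)\hat\nu]_q\lesssim\la|J|+\la^{1/2+\ve}.
\end{equation}
Summing over $J$, integrating over $|x_1|\le L$ by Minkowski's inequality, and using $|E|\le2w\sigma$, we then obtain \eqref{Lq}.

To prove \eqref{slice}, put $\ell:=\la^{\ve-1/2}$. Choose a smooth function $0\le\zeta\le1$ which equals $1$ within distance $\ell$ of $J$, vanishes beyond distance $2\ell$, and satisfies $|\zeta^{(j)}|\lesssim_j\ell^{-j}$. Split $\nu=\nu_1+\nu_2$ by inserting the factors $\zeta(-\phi_2)$ and $1-\zeta(-\phi_2)$. Since $|\phi_{22}|\sim1$, we have $\|\nu_1\|\lesssim|J|+\ell$. So $\nu_1$ satisfies \eqref{slice} by Lemma \ref{max}(b) and (c).

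For $s\in J$, the phase $\xi\cdot\Gamma$ has $x_2$-derivative $\xi_3(s+\phi_2)$, and $|s+\phi_2|\ge\ell$ on the support of the amplitude of $\nu_2$. Each integration by parts thus gains a factor $(\la\ell^2)^{-1}=\la^{-2\ve}$. Hence $|\hat\nu_2(\xi)|+|\nabla\hat\nu_2(\xi)|\lesssim_k\la^{-k}$ for every $k$. By Lemma \ref{max}(a), the multiplier $\m_2:=\one_J(\xi_2/\xi_3)\chi(\xi/\la)\hat\nu_2$ satisfies $[\m_2]_2\lesssim_k\la^{-k}$ for every $k$. By parts (b) and (c), $[\m_2]_{q_1}\lesssim\la$ for any fixed $q_1\in(1,q)$. Now \eqref{interp} gives $[\m_2]_q\lesssim1$, which proves \eqref{slice}.
\end{proof}

\section{Conclusion of the proofs of Theorems \ref{thm-}, \ref{thm+} and \ref{thmall}}\label{end}

It remains to prove \eqref{goal}. Let $b$, $\alpha$ and $Q$ be as in Property $(C_N)$, and put
$$
\Delta(x_1,s):=\max\{|x_1-\alpha(s)|,\ |s|^{1/b}\}.
$$

\subsection{A sublevel set estimate}

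\begin{lemma}\label{level}
There is an $X_0\in(0,1]$ such that, uniformly in $0<X\le X_0$, $\tau>0$ and $s$,
$$
\big|\{x_1:\ X/2<\Delta(x_1,s)\le X,\ \ |\Phi(x_1,s)|\le\tau^{N-2}X^{n-2}\}\big|\lesssim\tau X .
$$
\end{lemma}

\begin{proof}
The set has measure at most $2X$, so we may assume that $\tau$ is small. By (i) and \eqref{scaling}, the functions
$$
\Phi_X(z,s):=X^{2-n}\Phi(Xz+\alpha(X^bs),X^bs)
$$
converge to $Q$ as $X\to0$, locally uniformly with all derivatives. By (ii), the compact set $1/2\le\max\{|z|,|s|^{1/b}\}\le1$ can be covered by finitely many squares, on each of which $|\pa_z^jQ|\gtrsim1$ for one fixed $j\le N-2$. The same bounds hold for $\Phi_X$ if $X_0$ is small enough.

If $j=0$, the square contains no point with $|\Phi_X|\le\tau^{N-2}$. If $j\ge1$, then by \eqref{sub} such points have measure $\lesssim\tau^{(N-2)/j}\le\tau$ on each horizontal line in the square. Scaling back proves the lemma.
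\end{proof}

We now fix $r$ so small that $\Delta\le X_0$ on $W$. This choice does not depend on $p$.

\subsection{Domain decomposition}
Let $\ve>0$ be small. Extend $\Phi|_W$ to a smooth function which is $2\pi$-periodic in each variable, and let $\Phi_\la$ be the part of its Fourier series with frequencies of size at most $\la^\ve$. The Fourier coefficients decay rapidly, so for large $\la$
\begin{equation}\label{approx}
|\Phi-\Phi_\la|\le\la^{-2}\qquad\text{on } W.
\end{equation}

Let $X\in\{X_0,X_0/2,X_0/4,\dots\}$ and $\tau\in\{1,1/2,1/4,\dots\}$ range over all pairs for which
$$
\Theta:=\la X^n\tau^N\ge1 .
$$
Let $E=E_{X,\tau}$ be the set of all $(x_1,s)\in W$ with
$$
X/2<\Delta\le X,\qquad(\tau/2)^{N-2}<X^{2-n}|\Phi_\la|\le\tau^{N-2}.
$$
Here we omit the lower bound on $\Delta$ for the smallest $X$. For each $X$, we omit the upper bound on $|\Phi_\la|$ when $\tau=1$, and the lower bound when $\tau$ is smallest. In this way $W$ is partitioned into $O((\log\la)^2)$ sets.

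We put $w:=\tau X$ and check the hypotheses of Proposition \ref{key}. Note that
$$
\tau^{N-2}X^{n-2}=\frac{\Theta}{\la w^2}\ge\la^{-1},
$$
so the error in \eqref{approx} is negligible in comparison.

\begin{itemize}
\item The sections of $E$ consist of $O(\la^\ve)$ intervals. Indeed, each is defined by boundedly many inequalities for polynomials of bounded degree and for trigonometric polynomials of degree at most $\la^\ve$.
\item We have $|E^s|\lesssim w$. If $\tau=1$, or if $X$ is smallest, then $\tau\sim1$, and this follows from $\Delta\le X$. Otherwise it follows from \eqref{approx} and Lemma \ref{level}, applied with $2\tau$.
\item On $E$ we have $|s|\le X^b$ and $|x_1|\le X+|\alpha(s)|\lesssim X+X^b$.
\item If $\tau$ is smallest, then $\Theta\sim1$. Otherwise $|\Phi|\gtrsim\Theta/(\la w^2)$ on $E$.
\end{itemize}

\subsection{$L^p$-estimates and summation}
By \eqref{L2} and the last item,
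\begin{equation}\label{E2}
[\m_E]_2\lesssim\la^\ve\,w\,\Theta^{-1/2}.
\end{equation}
By \eqref{Lq},
$$
[\m_E]_q\lesssim\la^{2\ve}\big(\la wX^b+\la^{1/2}X^b+\la^{1/2}X\big).
$$
Each of the three terms in parentheses is at most $\la wX^{n-N}=\Theta w^{1-N}$. For the first, this is the condition $b\ge n-N$. The second is at most the first, because $\la w^2\ge\Theta\ge1$. For the third, the claim is equivalent to $\la\tau^2X^{2(n-N)}\ge1$, which follows from $\Theta\ge1$ since $N\ge2$ and $2(n-N)\le n$. Thus
\begin{equation}\label{Eq}
[\m_E]_q\lesssim\la^{2\ve}\,\Theta\,w^{1-N}.
\end{equation}

The assumption $p>2N/(N+1)$ means that $2/p-1<1/N$. We can therefore fix $q>1$ so close to $1$ that the parameter $\theta$ in \eqref{interp} satisfies $\theta<1/N\le1/3$. Interpolation between \eqref{E2} and \eqref{Eq} gives
$$
[\m_E]_p\lesssim\la^{2\ve}\,w^{1-N\theta}\,\Theta^{-(1-3\theta)/2}.
$$
Put
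$$
\delta_0:=\min\Big\{\frac{1-N\theta}{n+N},\ \frac{1-3\theta}2\Big\}>0.
$$
Since $w\le1\le\Theta$ and $\Theta\ge\la w^{n+N}$, we obtain
$$
[\m_E]_p\lesssim\la^{2\ve}\big(w^{n+N}/\Theta\big)^{\delta_0}\le\la^{2\ve-\delta_0}.
$$
Choose $\ve=\delta_0/4$ and sum over the $O((\log\la)^2)$ sets $E$. This gives \eqref{goal} with $\delta=\delta_0/4$, and proves Proposition \ref{main}. Together with Proposition \ref{structure} and Section \ref{nec}, it proves Theorems \ref{thm-}, \ref{thm+} and \ref{thmall}.\qed

\end{document}
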